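# A short proof of the classification of superintegral Kleinian sphere packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Kontorovich proved that the supergroups of superintegral Kleinian sphere packings are, up to commensurability, exactly the non-uniform $\mathbb Q$-arithmetic hyperbolic lattices of simplest type. We give a short, self-contained proof. In one direction, Millson's theorem and a covering construction are replaced by a parity argument. In the other, Zariski density is replaced by one use of the formula for a reflection.

## 1. Introduction

Fix $n\ge2$. Write $\mathbb H=\mathbb H^{n+1}$, $\mathbb S^n=\partial_\infty\mathbb H=\mathbb R^n\cup\{\infty\}$ and $G=\operatorname{Isom}(\mathbb H)$. We use the definitions of [KK].

A *packing* is an infinite family of disjoint open round balls whose union is dense in $\mathbb S^n$. Its *reflection group* $W$ is generated by the reflections in the boundary spheres, and its *superpacking* is the $W$-orbit of these spheres. The packing is *superintegral* if every sphere of the superpacking has integer *bend* (reciprocal of the signed radius).

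A *limit point* of a family of spheres is a point each of whose neighbourhoods contains infinitely many of them. A discrete group $\Sigma<G$ is *geometrically finite* if it is virtually torsion-free and some $\varepsilon$-neighbourhood of the convex hull of its limit set has finite volume modulo $\Sigma$. A packing is *Kleinian* if its set of limit points is the limit set of a geometrically finite group $\Sigma$. Then $\Sigma$ is called a *symmetry group*, and $\langle W,\Sigma\rangle$ a *supergroup*. Commensurability is understood up to conjugation in $G$.

**Theorem (Classification Theorem of [KK]).** *A lattice in $G$ is commensurable to a supergroup of a superintegral Kleinian packing if and only if it is a non-uniform $\mathbb Q$-arithmetic lattice of simplest type.*

### Previous work

Kontorovich and Nakamura [KN] proved that the supergroup of a superintegral packing is arithmetic when $\Sigma$ is a finitely generated reflection group. The full theorem is due to Kapovich and Kontorovich [KK], and theirs is the only proof I know. Later work [BKK] builds on it.

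For "if", [KK] starts from Millson's theorem [Mi], which provides a manifold in the commensurability class with a *nonseparating* totally geodesic hypersurface. They pass to the associated infinite cyclic cover, cut out a symmetric piece, and adjoin a lifted reflection to get a group transitive on the spheres. A separate theorem then converts transitivity into superintegrality.

For "only if", they prove a Subarithmeticity Theorem for Zariski dense groups. They give two proofs of it, the second of which obtains the rationality of the quadratic form by Galois descent.

### What is new

1. **Existence (§5).** We write down a congruence subgroup of level $2$ that is itself the supergroup. The packing is the boundary of one chamber of a single orbit of mirrors. Transitivity and superintegrality are immediate from the construction. Millson's theorem, cohomology and covering spaces are not needed.
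2. **Arithmeticity (§4).** The identity $b-r_vb=2\langle b,v\rangle v$, where $b$ is the vector that measures bends, directly gives a basis with integer Gram matrix. No algebraic groups, irreducibility or Galois theory are needed. Discreteness of the supergroup comes out of the same step.

The proof occupies §§3–5. It quotes only the classical facts in §2 and no result of [KK] or [KN]. Section 6, which the proof does not need, gives short proofs of two further results of [KK].

Several ingredients are known. That $b$ is isotropic, and that this forces a cusp, was observed in [KK]; invariant $\mathbb Z$-modules built from bends appear in [KN] and [KK]. The congruence argument that makes hyperplanes disjoint is the simplest case of a lemma of Margulis and Vinberg [MV]; see [KPV, Proposition 2.5] and [BT, Lemma 3.1]. Stange [St], Sheydvasser [Sh] and Martin [Ma] found packings inside arithmetic arrangements of circles and spheres in low dimensions. Lemma 1 is standard geometry, proved here for completeness.

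## 2. Notation and classical facts

Let $V=\mathbb R\times\mathbb R^n\times\mathbb R$ carry the bilinear form $\langle\cdot,\cdot\rangle$ whose quadratic form is $(a,z,c)\mapsto|z|^2-ac$. Then $\mathbb H$ is the sheet $a>0$ of $\{\langle x,x\rangle=-1\}$, and $G$ is the group of linear isometries of $V$ preserving $\mathbb H$. A point $\xi\in\mathbb R^n$ corresponds to the null vector $(1,\xi,|\xi|^2)$.

A *unit vector* is a vector $v$ with $\langle v,v\rangle=1$. It determines:

- the hyperplane $H_v=\mathbb H\cap v^\perp$ and the open half-space $D_v=\{x\in\mathbb H:\langle x,v\rangle>0\}$;
- the corresponding sphere $S_v$ and open ball $B_v$ in $\mathbb S^n$;
- the reflection $r_vx=x-2\langle x,v\rangle v$.

The sphere with centre $z$ and signed radius $\rho$ has
$$v=\rho^{-1}\,(1,\ z,\ |z|^2-\rho^2). \tag{1}$$
So the bend of $S_v$ is $\langle b,v\rangle$, where $b=(0,0,-2)$ is a **null** vector. This also holds for spheres through $\infty$, which have bend $0$. Every nonzero null vector is $G$-equivalent to $\pm b$.

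A *module* in a real quadratic space is the $\mathbb Z$-span of a basis. It is *rational* if all its inner products lie in $\mathbb Q$, and *integral* if they lie in $\mathbb Z$. For a module $L$ of signature $(d,1)$, let $O^+(L)$ be its stabilizer in $\operatorname{Isom}(\mathbb H^d)$. By definition, the $\mathbb Q$-arithmetic lattices of simplest type are the groups commensurable to $O^+(L)$ for some rational $L$.

We use three classical facts, with $d\ge2$.

- **(F1)** If $L$ is rational of signature $(d,1)$, then $O^+(L)$ is a lattice in $\operatorname{Isom}(\mathbb H^d)$. It is non-uniform exactly when $L$ contains a nonzero null vector. Passing to a submodule of finite index does not change its commensurability class. (See [BHC] or [Mo, Chapters 5–6].)
- **(F2)** Every orbit in $\partial_\infty\mathbb H^d$ of a lattice in $\operatorname{Isom}(\mathbb H^d)$ is dense. In particular, its limit set is the whole sphere. (See [Ra, Chapter 12].)
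- **(F3)** $GL_N(\mathbb Z)$ is virtually torsion-free (Minkowski).

## 3. A lemma on packings

**Lemma 1.** *Let $E$ be a set of unit vectors containing no pair $\pm v$. Suppose the balls $B_v$, $v\in E$, are disjoint and have dense union. Put*
$$\Lambda=\mathbb S^n\setminus\bigcup_{v\in E}B_v,\qquad C=\mathbb H\setminus\bigcup_{v\in E}D_v,\qquad W=\langle r_v:v\in E\rangle.$$

*(a) $E$ is infinite. The set $\Lambda$ is both the closure of the union of the spheres $S_v$ and their set of limit points.*

*(b) $C$ is the convex hull of $\Lambda$.*

*(c) If $W$ is discrete, then $WC=\mathbb H$.*

Every packing satisfies the hypotheses, since two complementary balls leave no room for a third.

*Proof.* (a) The closed set $\Lambda$ contains every $S_v$. Let $U$ be a round open neighbourhood of a point of $\Lambda$, and suppose that $U$ meets only finitely many of the balls. By density their closures cover $U$, and any two of these closures share at most one point. Since $n\ge2$, deleting the shared points leaves $U$ connected. So $U$ lies in one closed ball, and hence in the open ball. This is impossible because $U$ meets $\Lambda$.

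Thus every such $U$ meets infinitely many balls. For each $\varepsilon>0$, only finitely many of the balls have spherical diameter greater than $\varepsilon$, as they are disjoint. So every point of $\Lambda$ is a limit point, and (a) follows.

(b) The convex hull is obtained from $\mathbb H$ by removing every half-space $D_u$ with $B_u\cap\Lambda=\emptyset$. Such a ball $B_u$ is connected, so it lies in one $B_v$ with $v\in E$. Then $D_u\subset D_v$.

(c) The convex set $C$ contains two distinct hyperplanes, so it has an interior point $o$. We have $\langle o,v\rangle<0$ for all $v\in E$. In a given $W$-orbit, choose a point $x$ closest to $o$. If $x\in D_v$ with $v\in E$, then
$$\cosh d(r_vx,o)=\cosh d(x,o)+2\langle x,v\rangle\langle o,v\rangle<\cosh d(x,o),$$
a contradiction. So $x\in C$. ∎

## 4. Superintegral implies arithmetic

**Lemma 2.** *Let $\Gamma<G$, and let $R$ be a $\Gamma$-invariant set of unit vectors with $r_v\in\Gamma$ and $\langle b,v\rangle\in\mathbb Z$ for all $v\in R$. Suppose that the set of limit points of $\{S_v:v\in R\}$ contains two distinct round $(n-1)$-spheres. Then $\Gamma\subset O^+(L)$ for a rational module $L\subset V$ containing $b$.*

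*Proof.* First, the vectors of $R$ with nonzero bend span $V$. Indeed, by (1), their span contains the null vector $(1,\xi,|\xi|^2)=\lim\rho v$ of each limit point $\xi\ne\infty$. Being closed, it contains all null vectors of two distinct spheres $S_u$ and $S_{u'}$. So it contains $u^\perp+u'^\perp=V$.

Choose a basis $v_1,\dots,v_{n+2}\in R$ with nonzero bends $k_i=\langle b,v_i\rangle$. Put
$$L=\{x\in V:\ \langle x,v\rangle\in\mathbb Z\ \text{ for all }v\in R\}.$$
This additive group is $\Gamma$-invariant and contains $b$. It therefore contains the basis of $V$ formed by the vectors
$$u_i=b-r_{v_i}b=2k_iv_i .$$
It is also contained in the $\mathbb Z$-span of the basis dual to $(v_i)$. So $L$ is a module, and the $u_i$ span a submodule of finite index. Finally,
$$\langle u_i,u_j\rangle=2k_j\langle u_i,v_j\rangle\in\mathbb Z,$$
because $u_i\in L$. Hence $L$ is rational. ∎

**Proof of "only if".** Let $\{B_v:v\in E\}$ be a superintegral Kleinian packing with symmetry group $\Sigma$ and supergroup $\Gamma$. Use the notation of Lemma 1.

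The group $\Sigma$ preserves its limit set $\Lambda$, so it permutes the components $B_v$ of $\mathbb S^n\setminus\Lambda$. It therefore preserves $E$ and normalizes $W$. Thus the set $R=WE$ of unit vectors of the superpacking is $\Gamma$-invariant, and $r_v\in W$ for $v\in R$. By Lemma 1(a), the limit points include every sphere of the packing.

Lemma 2 now gives $\Gamma\subset O^+(L)$, with $L$ rational and $b\in L$. By (F1), $O^+(L)$ is a non-uniform lattice. In particular, $\Gamma$ is discrete.

By Lemma 1(b) and geometric finiteness, $C/\Sigma$ has finite volume. By Lemma 1(c), it maps onto $\mathbb H/\Gamma$. So $\Gamma$ is a lattice and has finite index in $O^+(L)$. Hence every lattice commensurable to $\Gamma$ is non-uniform and $\mathbb Q$-arithmetic of simplest type. ∎

## 5. Arithmetic implies superintegral

**Proof of "if".** By (F1), the given lattice is commensurable to $O^+(M)$, where $M\subset V$ is a rational module containing a nonzero null vector.

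**Step 1: the group.** Choose $u\in M$ with $\langle u,u\rangle>0$, and multiply $M$ by $\langle u,u\rangle^{-1/2}$. This keeps $M$ rational and does not change $O^+(M)$. So we may assume that $M$ contains a unit vector $e$.

Let $K=N(M\cap e^\perp)$, where the positive integer $N$ is chosen to make $K$ integral. Then $K$ has signature $(n,1)$, and
$$L=\mathbb Ze\oplus K$$
is an integral submodule of finite index in $M$. It contains a nonzero null vector, so after a conjugation we may assume that $b\in L$.

Fix an integer $m\ge2$; for the theorem, $m=2$ suffices. Define
$$\Gamma=\{g\in O^+(L):\ ge\equiv\pm e \bmod mL\},\qquad R=\Gamma e.$$
The group $\Gamma$ has finite index in $O^+(L)$, so it is commensurable to the given lattice. It contains $O^+(K)$, acting trivially on $e$, and it contains $r_e$. Hence $R=-R$, and $r_v\in\Gamma$ for all $v\in R$. We show that $\Gamma$ is a supergroup of a superintegral Kleinian packing.

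**Step 2: the mirrors are disjoint.** For $v,w\in R$ we have $\langle v,w\rangle\equiv\pm1\pmod m$, so
$$|\langle v,w\rangle|\ge1 .$$
If $H_v$ and $H_w$ share a point $x$, then $v$ and $w$ are unit vectors in the Euclidean space $x^\perp$, and Cauchy–Schwarz gives $v=\pm w$. Thus the hyperplanes $H_v$, $v\in R$, which we call *mirrors*, are pairwise disjoint or equal. They form a locally finite family because $\Gamma$ is discrete and contains their reflections.

**Step 3: the packing.** A *chamber* is the closure of a component of the complement of the mirrors. Each mirror is connected and has a neighbourhood meeting no other mirror. So it meets exactly two chambers, one on each side, and lies in both. Call $v\in R$ an *outward normal* of the chamber that contains $H_v$ and misses $D_v$.

Let $C$ be the chamber with outward normal $e$, and let $E$ be its set of outward normals. The set $E$ contains no pair $\pm v$. The components of $\mathbb H\setminus C$ are the half-spaces $D_v$, $v\in E$. Indeed, each of these is open and connected with boundary in $C$, and a segment from the interior of $C$ to a point outside $C$ ends in one of them. In particular, the balls $B_v$, $v\in E$, are disjoint.

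Every mirror either bounds $C$ or misses $C$, so it lies in the closure of some $D_v$ with $v\in E$. Thus the closed balls $\overline{B_v}$, $v\in E$, cover $\Gamma S_e$, which is dense by (F2). By Lemma 1(a),
$$\mathcal P=\{B_v:v\in E\}$$
is a packing. Let $\Lambda$ and $W$ be as in that lemma.

Since $W\subset\Gamma$, the unit vectors of the superpacking lie in $R\subset L$. Since $b\in L$ and $L$ is integral, their bends are integers. So $\mathcal P$ is superintegral.

**Step 4: the symmetry group.** Let $\Sigma$ be the stabilizer of $C$ in $\Gamma$. For $g\in\Gamma$, the chamber with outward normal $ge$ is $gC$. So $g\in\Sigma$ if and only if $ge\in E$. Consequently
$$E=\Sigma e\qquad\text{and}\qquad O^+(K)\subset\Sigma .$$
By (F1), $O^+(K)$ is a lattice in $\operatorname{Isom}(H_e)$.

The limit set of $\Sigma$ lies in $\partial_\infty C\subset\Lambda$. By (F2) it contains $S_e$, and hence all spheres of $\mathcal P$. By Lemma 1(a) it equals $\Lambda$. By Lemma 1(b) its convex hull is $C$.

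The group $\Gamma$ is transitive on chambers, since it is transitive on $R$. An element of $\Gamma$ that takes an interior point of $C$ into $C$ lies in $\Sigma$. Therefore
$$\operatorname{vol}(C/\Sigma)=\operatorname{vol}(\mathbb H/\Gamma)<\infty. \tag{2}$$
The rest of the $1$-neighbourhood of $C$ consists of the $\Sigma$-translates of the collar $\{x\in D_e:d(x,H_e)\le1\}$. Modulo $\Sigma$, its volume is at most
$$A=\operatorname{vol}\bigl(H_e/O^+(K)\bigr)\int_0^1\cosh^nt\,dt<\infty. \tag{3}$$
By (F3), $\Sigma$ is virtually torsion-free. So $\Sigma$ is geometrically finite, and $\mathcal P$ is Kleinian.

Finally, let $g\in\Gamma$. By Lemma 1(c), an interior point of $gC$ lies in $wC$ for some $w\in W$. Then $gC=wC$, so $g\in w\Sigma$. Hence the supergroup $\langle W,\Sigma\rangle$ equals $\Gamma$. ∎

This completes the proof of the Classification Theorem.

## 6. Two complements

### 6.1. Abundance

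Write $\Gamma_m,\Sigma_m,\mathcal P_m,C_m,\Lambda_m$ for the objects of §5 at level $m$. Let $\delta_m$ be the Hausdorff dimension of $\Lambda_m$. The next statement is a quantitative form of the Abundance Theorem of [KK]. Their proof uses geometric convergence and the Brooks–Roblin theorem on amenable covers; here one test function replaces both.

**Proposition 3.** *With the constant $A$ of (3), which does not depend on $m$,*
$$0<n-\delta_m\le\frac{A}{(n-1)\operatorname{vol}(\mathbb H/\Gamma_m)}\longrightarrow0\qquad(m\to\infty).$$
*Infinitely many of the $\mathcal P_m$ are pairwise quasiconformally inequivalent.*

*Proof.* We use the following results of Sullivan and Tukia [Su1, Su2, Tu]. Let $\Sigma$ be non-elementary and geometrically finite, with limit set a proper subset of $\mathbb S^n$ of dimension $\delta$. Then $\delta<n$. If moreover $\delta\ge n/2$, then $\delta(n-\delta)$ is the infimum of $\int|\nabla f|^2/\int f^2$ over nonzero $f$ in the Sobolev space $H^1(\mathbb H/\Sigma)$. Torsion causes no difficulty below, since passing to a finite cover changes neither $\delta$ nor the ratio.

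We have $\delta_m\ge n-1\ge n/2$, because $\Lambda_m$ contains a sphere. Take $f=\max(0,1-d(\cdot,C_m))$. By (2) and (3),
$$(n-1)(n-\delta_m)\le\delta_m(n-\delta_m)\le A/\operatorname{vol}(\mathbb H/\Gamma_m).$$
The index $[O^+(L):\Gamma_m]$ is the size of the image of the orbit $O^+(L)e$ in $(L/mL)/\pm1$. This orbit is infinite, so the index, and with it the volume, tends to infinity.

A quasisymmetric map between complements of unions of at least three disjoint open balls is Möbius if its domain has measure zero [BKM]. Each $\Lambda_m$ has measure zero, so packings with different $\delta_m$ are quasiconformally inequivalent. ∎

### 6.2. Bugs

A *bug* [KK] is the infinite family of spheres given by the facets of a locally finite convex polyhedron $P\subset\mathbb H$, subject to two conditions. The dihedral angles lie in a finite subset of $\pi/\mathbb N$, and the complementary balls have dense union. Let $W$ be the reflection group of $P$. Superintegrality is defined as for packings.

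The bug is *Kleinian* if there is a geometrically finite group $\Sigma$ preserving $P$ such that:

- the limit set of $\Sigma$ is the set $\Lambda$ of limit points of the bug;
- each maximal parabolic subgroup of $\Sigma$ generates, together with some subgroup of $W$, a group that is virtually $\mathbb Z^n$.

The first assertion below is part 1 of the Structure Theorem of [KK]. Part 2, a recipe for building bugs from fundamental polyhedra, is neither used nor reproved here.

**Proposition 4.** *The supergroup $\Gamma=\langle W,\Sigma\rangle$ of a Kleinian bug is a lattice. If the bug is superintegral, then $\Gamma$ is non-uniform and $\mathbb Q$-arithmetic of simplest type.*

*Proof.* By Poincaré's polyhedron theorem, $P$ is a fundamental domain for $W$. Also $\Sigma$ normalizes $W$, so $\Gamma=W\Sigma$. Hence an element of $\Gamma$ taking an interior point of $P$ into the interior of $P$ lies in $\Sigma$, and $\Gamma$ is discrete.

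Let $F$ be the closed Dirichlet domain of $\Gamma$ centred at an interior point $o$ of $P$ with trivial stabilizer. Each wall of $P$ bisects $o$ and its mirror image, so $F\subset P$.

Take $\xi\in\partial_\infty F$, and put $\xi=\infty$ in the upper half-space model. We claim that $F\subset Y\times(0,\infty)$ for some bounded $Y\subset\mathbb R^n$.

*Case 1: $\xi\notin\Lambda$.* By local finiteness the spherical diameters of the balls tend to zero. So a small neighbourhood of $\xi$ meets only finitely many balls, all with $\xi$ on their boundary. These are Euclidean half-spaces, and by density their closures cover a neighbourhood of $\infty$. Thus $P$ itself lies over a bounded set.

*Case 2: $\xi\in\Lambda$.* Every limit point of a geometrically finite group is conical or parabolic [Bo]. The ray from $o$ to $\xi$ lies in $F$, so along it the distance to $\Gamma o$ tends to infinity. Hence $\xi$ is not conical, and it is fixed by a parabolic $g\in\Sigma$. By hypothesis, a positive power of $g$ lies in a subgroup $Z\cong\mathbb Z^n$ of $\Gamma$. Since $Z$ centralizes a parabolic, it fixes $\xi$ and acts on $\mathbb R^n$ by Euclidean isometries. This action is discrete, hence cocompact by Bieberbach's theorem. So the Dirichlet domain of $Z$ at $o$, which contains $F$, lies over a bounded set.

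This proves the claim. Since $Y\times(1,\infty)$ has finite volume, every $\xi\in\partial_\infty F$ has a neighbourhood meeting $F$ in finite volume. By compactness of $F\cup\partial_\infty F$, the domain $F$ has finite volume. So $\Gamma$ is a lattice.

The limit points of the $W$-orbit of the bug form a nonempty closed $\Gamma$-invariant set, which is $\mathbb S^n$ by (F2). If the bug is superintegral, Lemma 2 therefore applies, and the second assertion follows from (F1). ∎
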